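\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rm}{\mathfrak{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tl}{\widetilde{l}}

\begin{document}

\title{A short proof of the non-local reflection formula for second order elliptic equations in $\mathbb{R}^2$\\ (the Dirichlet condition)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Savina's formula reflects a solution of an analytic elliptic equation in the plane across a real-analytic curve on which it vanishes. We prove it by comparing the primitives of three closed holomorphic forms at the vertices of a characteristic rectangle. No fundamental solution is used. One Volterra equation gives all the kernels, and the formula is obtained both near the curve and in the large.
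\end{abstract}

\section{Introduction}

Let $\Gamma\subset\mathbb{R}^2=\C$ be a non-singular real-analytic curve. Near a point $E\in\Gamma$, take an analytic parametrization $\phi$ of $\Gamma$ with $\phi(0)=E$ and $\phi'(0)\ne0$, and extend it conformally to a small disc about $0$. The \emph{reflection} in $\Gamma$ is the anti-conformal involution
\begin{equation}\label{R}
R(\phi(s))=\phi(\bar s).
\end{equation}
The model for all reflection laws is the following classical statement.

\begin{theorem}[Schwarz; see \cite{laguna}, Chapter 9]
If $u$ is harmonic near $E$ and vanishes on $\Gamma$, then $u(P)=-u(R(P))$ for all $P$ near $E$.
\end{theorem}

We are concerned with the more general equation
\begin{equation}\label{L}
Lu\equiv\Delta u+a(x,y)u_x+b(x,y)u_y+c(x,y)u=0
\end{equation}
with real-analytic coefficients. Lewy \cite{lewy} showed that its solutions can still be continued across the curve. A point-to-point law, however, is exceptional. Khavinson and Shapiro \cite{ks} proved that for the Helmholtz equation it forces $\Gamma$ to be a line; for harmonic functions in higher dimensions see \cite{ek}. What survives is a formula with an additional integral along a path from $\Gamma$ to $R(P)$. It was found for the Helmholtz equation by Savina, Sternin and Shatalov \cite{sss}, and for \eqref{L} by Savina \cite[Theorem 3.1]{savina}.

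The proof in \cite{savina}, the only one known to us, develops an idea of Garabedian \cite{G}. A fundamental solution is split into two logarithmic series by a theorem from \cite{split}. Each series is reflected by solving an infinite system of transport equations, and auxiliary Volterra equations show that the new series converge. The contour in Green's representation is then carried through $\C^2$, on the Riemann surfaces of these functions, to the other side of $\Gamma$. Residues and jumps of logarithms give the formula, and a further Volterra equation extends it in the large. Aldawsari and Savina \cite{as} record Khavinson's suggestion to derive reflection formulas without the reflected fundamental solution, and they do so for harmonic functions under Neumann and Robin conditions.

Here we do so for the general formula of \cite{savina}. Of the apparatus just described we keep only Green's differential form and one Volterra equation. Every function in the proof is regular, and the formula is the difference of the two lines of \eqref{two} below. The only result on partial differential equations that we quote is that a $C^2$ solution of \eqref{L} is real-analytic (see \cite{vekua}, Chapter 1).

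The ingredients are classical. The rectangle is the one by which Study \cite{study} explained the Schwarz principle; see also \cite{growth}. Integration along its sides is Riemann's method (\cite{Gar}, Chapter 4), which was applied to reflection in the complex domain in \cite{lewy} and \cite{ks}. The existence lemma combines Laplace's factorization with successive approximations in the manner of Vekua \cite{vekua}. The kernels $V_1,V_2$ are Savina's, and so is the step of exchanging adjoint solutions that agree on the complexified curve. Our contribution is the observation that Riemann's method applies to $V_1$ and $V_2$ directly, which makes the singular solutions unnecessary.

Section \ref{sec2} fixes the notation. The theorem is stated in Section \ref{sec3} and proved in Section \ref{sec4}. Section \ref{sec5} treats the point-to-point cases and the continuation of solutions.

\section{Preliminaries}\label{sec2}

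For a domain $U\subset\C$ put $U^*=\{\bar z: z\in U\}$. We use the variables $z=x+iy$, $\zeta=x-iy$, and identify a point $z\in U$ with $(z,\bar z)\in U\times U^*$. Paths are piecewise smooth.

Call $U$ \emph{symmetric} if it meets $\Gamma$ and carries an anti-conformal involution $R$ that fixes the points of $\Gamma\cap U$. By \eqref{R}, each point of $\Gamma$ has arbitrarily small simply connected symmetric neighborhoods. In a symmetric domain the \emph{Schwarz function} $S(z)=\overline{R(z)}$ maps $U$ conformally onto $U^*$, with inverse $\tS(\zeta)=R(\bar\zeta)$. Its graph $\Gamma_\C=\{\zeta=S(z)\}$ is the complexified curve.

Set $A=\frac14(a+ib)$, $B=\frac14(a-ib)$ and $C=\frac14c$, regarded as functions of $(z,\zeta)$. The operator $\frac14L$ and its adjoint become
\[
L_\C u=u_{z\zeta}+Au_z+Bu_\zeta+Cu,\qquad
L^*_\C v=v_{z\zeta}-(Av)_z-(Bv)_\zeta+Cv.
\]
The \emph{Riemann function} $\Rm$ with base point $(z_0,\zeta_0)$ is defined by
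\begin{equation}\label{riemann}
L^*_\C\Rm=0,\qquad
\Rm|_{z=z_0}=\exp\int_{\zeta_0}^{\zeta}\!A(z_0,\tau)\,d\tau,\qquad
\Rm|_{\zeta=\zeta_0}=\exp\int_{z_0}^{z}\!B(t,\zeta_0)\,dt.
\end{equation}

For a fixed function $u$, \emph{Green's form} is
\[
\theta[v]=\frac1{2i}\Bigl(\{uv_x-vu_x-auv\}\,dy-\{uv_y-vu_y-buv\}\,dx\Bigr).
\]
Since $f_x\,dy-f_y\,dx=i(f_\zeta\,d\zeta-f_z\,dz)$ and $a\,dy-b\,dx=2i(A\,d\zeta-B\,dz)$, we have
\begin{equation}\label{theta}
\theta[v]=\tfrac12(uv_\zeta-vu_\zeta-2Auv)\,d\zeta-\tfrac12(uv_z-vu_z-2Buv)\,dz.
\end{equation}
Differentiation gives $d\theta[v]=(uL^*_\C v-vL_\C u)\,dz\wedge d\zeta$. So $\theta[v]$ is closed if $L_\C u=0$ and $L^*_\C v=0$. By \eqref{theta}, a primitive $F$ of $\theta[v]$ satisfies
\begin{equation}\label{prim}
\bigl(F+\tfrac12uv\bigr)_\zeta=u\,(v_\zeta-Av),\qquad
\bigl(F-\tfrac12uv\bigr)_z=-u\,(v_z-Bv).
\end{equation}

\section{The main result}\label{sec3}

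Let $\Gamma$ be a non-singular real-analytic curve in a domain $U$, let $a,b,c$ be real-analytic in $U$, and let $u\in C^2(U)$ satisfy
\begin{equation}\label{pde}
Lu=0\ \text{ in }U,\qquad u|_\Gamma=0.
\end{equation}
For $P=(z_0,\zeta_0)$ consider the characteristics
\[
\tl_1=\{\zeta=S(z_0)\},\qquad \tl_2=\{z=\tS(\zeta_0)\}.
\]
They meet at $Q=(\tS(\zeta_0),S(z_0))$, which is $R(P)$ when $P$ is real. Following \cite{savina}, put $V=V_1-V_2$, where
\begin{equation}\label{Vj}
\begin{cases}
L^*_\C V_j=0,\qquad V_j|_{\Gamma_\C}=\Rm|_{\Gamma_\C}, & j=1,2,\\[4pt]
V_1=\exp\Bigl\{\int_{\zeta_0}^{\zeta}A(\tS(\zeta),\tau)\,d\tau+\int_{z_0}^{z}B(t,\zeta)\,dt\Bigr\} & \text{on }\tl_1,\\[6pt]
V_2=\exp\Bigl\{\int_{\zeta_0}^{\zeta}A(z,\tau)\,d\tau+\int_{z_0}^{z}B(t,S(z))\,dt\Bigr\} & \text{on }\tl_2.
\end{cases}
\end{equation}
Put also
\begin{equation}\label{c0}
\begin{aligned}
c_0(P,\Gamma)={}&\frac12\exp\Bigl[\int_{z_0}^{\tS(\zeta_0)}B(t,S(z_0))\,dt+\int_{\zeta_0}^{S(z_0)}A(z_0,\tau)\,d\tau\Bigr]\\
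&+\frac12\exp\Bigl[\int_{\zeta_0}^{S(z_0)}A(\tS(\zeta_0),\tau)\,d\tau+\int_{z_0}^{\tS(\zeta_0)}B(t,\zeta_0)\,dt\Bigr].
\end{aligned}
\end{equation}
Evaluating the last two lines of \eqref{Vj} at $Q$, we see that
\begin{equation}\label{c0V}
c_0(P,\Gamma)=\tfrac12\bigl(V_1(Q)+V_2(Q)\bigr).
\end{equation}

Far from $\Gamma$ these functions may be multiple-valued. Call a path in $U$ starting at $E\in\Gamma$ \emph{admissible} if $R$ continues along it as a locally invertible anti-conformal map with values in $U$. The germs so obtained form a Riemann surface spread over $U$. We denote its universal covering by $\widehat U$.

\begin{theorem}\label{main}
Let $u$ satisfy \eqref{pde}. In {\rm(i)} and {\rm(ii)}, let $U$ be simply connected and symmetric.

{\rm(i)} Suppose that $A,B,C$ are holomorphic in $U\times U^*$. This is automatic if $U$ is a small neighborhood of a point of $\Gamma$, or if $a,b,c$ are entire. Then problems \eqref{riemann} and \eqref{Vj} have unique holomorphic solutions, and these are holomorphic in $(z_0,\zeta_0,z,\zeta)\in(U\times U^*)^2$. For every $P\in U$,
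\begin{equation}\label{formula}
\begin{aligned}
u(P)={}&-c_0(P,\Gamma)\,u(Q)\\
&+\frac1{2i}\int_E^Q\Bigl(\{uV_x-Vu_x-auV\}\,dy-\{uV_y-Vu_y-buV\}\,dx\Bigr),
\end{aligned}
\end{equation}
where $Q=R(P)$, the point $E\in\Gamma$ is arbitrary, and the integral is taken along any path in $U$.

{\rm(ii)} For arbitrary real-analytic coefficients, \eqref{formula} holds throughout $U$ whenever its terms are defined there, that is, whenever the germs of $c_0$ at $E$ and of $V$ at $(E,E)$ given by {\rm(i)} extend real-analytically to $U$ and to $U\times U$.

{\rm(iii)} For an arbitrary domain $U$, statements {\rm(i)} and {\rm(ii)} hold on $\widehat U$, for paths starting at its base point $E$. In particular, if $A,B,C$ are holomorphic in $U\times U^*$, then \eqref{formula} holds for every admissible path from $\Gamma$ to $Q$. Here $P$ is the endpoint of the reflected path, and the branches of $S,\tS,c_0,V$ are those determined by the path.
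\end{theorem}

This is Theorem 3.1 of \cite{savina}, with its domain of validity spelled out. There $\Gamma$ is assumed algebraic, so that $S$ and $\tS$ have only finitely many singular points. We do not need this assumption.

\begin{remark}
The proviso in (ii) is needed for \eqref{formula} to have a meaning. Take $U=\mathbb{R}^2$, $\Gamma=\{y=0\}$, $a=c=0$ and $b=1/(1+x^2)$. At the point $x_0=0$, $|y_0|<1$, formula \eqref{c0} gives $c_0=\sqrt{(1-y_0)/(1+y_0)}$, which is singular at $y_0=\pm1$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{Sketch of the proof}

The points $P$ and $Q$ are opposite vertices of a rectangle whose sides lie on characteristics. Its other two vertices,
\[
M=(z_0,S(z_0)),\qquad N=(\tS(\zeta_0),\zeta_0),
\]
lie on $\Gamma_\C$. We first construct $\Rm$, $V_1$ and $V_2$. The primitives of their Green's forms agree on $\Gamma_\C$, and \eqref{prim} carries their values from $M$ and $N$ to $P$ and $Q$. This gives the formula near $\Gamma$. The identity theorem then gives it in the large.

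\subsection{The kernels}\label{kernels}

In this subsection $U$ and $A,B,C$ are as in (i). Since $U$ and $U^*$ are simply connected, the integrals below do not depend on the paths.

\begin{lemma}\label{lem}
Let $z_1\in U$, and let $f:U\to\C$ and $g:U\to U^*$ be holomorphic. There is exactly one holomorphic function $v$ in $U\times U^*$ such that
\[
L^*_\C v=0,\qquad v_\zeta=Av\ \text{ on }\{z=z_1\},\qquad v(z,g(z))=f(z).
\]
If $z_1,f,g$ depend holomorphically on parameters, then so does $v$.
\end{lemma}

\begin{proof}
Put $w=v_\zeta-Av$ and $K=AB+B_\zeta-C$. Then $L^*_\C v=w_z-Bw-Kv$, so the problem reads
\[
w_z=Bw+Kv,\quad w|_{z=z_1}=0;\qquad\quad v_\zeta=Av+w,\quad v|_{\zeta=g(z)}=f(z).
\]
Solve the first ordinary differential equation for $w$ and the second for $v$. This gives the equivalent equation $v=h+Tv$, where
\begin{gather*}
h=f(z)\exp\int_{g(z)}^{\zeta}\!A(z,s)\,ds,\qquad
Tv=\int_{g(z)}^{\zeta}\int_{z_1}^{z}k(z,\zeta,t,\tau)\,v(t,\tau)\,dt\,d\tau,\\
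k=K(t,\tau)\exp\Bigl\{\int_t^zB(s,\tau)\,ds+\int_\tau^\zeta A(z,s)\,ds\Bigr\}.
\end{gather*}

Every compact subset of $U\times U^*$ lies in a product $X\times Y$, where $X\subset U$ and $Y\subset U^*$ are connected finite unions of closed discs with $z_1\in X$ and $g(X)\subset Y$. Choose $d$ so that any two points of $X$, or of $Y$, can be joined within that set by a path of length at most $d$. Let $m=d\max_{(X\times Y)^2}|k|$. If $\varphi$ is holomorphic in $U\times U^*$, $\zeta\in Y$, and $z_1$ is joined to $z$ by a path of length $\ell$ in $X$, then
\[
|T^n\varphi(z,\zeta)|\le\frac{(m\ell)^n}{n!}\max_{X\times Y}|\varphi|.
\]
This follows by induction on $n$: integrate in $t$ along the given path and in $\tau$ along a path in $Y$ of length at most $d$, and use $m\int_0^\ell(m\lambda)^n/n!\,d\lambda=(m\ell)^{n+1}/(n+1)!$.

We may always take $\ell\le d$. Hence $v=\sum_{n\ge0}T^nh$ converges uniformly on compact sets and solves the equation. The difference $\varphi$ of two solutions satisfies $\varphi=T^n\varphi\to0$. Finally, each term $T^nh$ is holomorphic in the parameters, and $X,Y$ can be kept fixed while the parameters range over a compact set.
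\end{proof}

On a line $z=\mathrm{const}$, the exponential data in \eqref{riemann} and \eqref{Vj} amount to the equation $v_\zeta=Av$ together with the value of $v$ at one point. Therefore \eqref{riemann} is the problem of the lemma with
\[
z_1=z_0,\qquad g\equiv\zeta_0,\qquad f(z)=\exp\int_{z_0}^zB(t,\zeta_0)\,dt.
\]
The problem for $V_2$ is that of the lemma with
\[
z_1=\tS(\zeta_0),\qquad g=S,\qquad f(z)=\Rm(z,S(z)).
\]
Indeed, $\tl_2$ meets $\Gamma_\C$ at $N$, where both values prescribed in \eqref{Vj} equal $\exp\int_{z_0}^{\tS(\zeta_0)}B(t,\zeta_0)\,dt$. The problem for $V_1$ is obtained from this one by the interchange $z\leftrightarrow\zeta$, $A\leftrightarrow B$, $S\leftrightarrow\tS$. This proves the assertions of (i) about $\Rm$, $V_1$ and $V_2$.

\subsection{The formula near the curve}\label{near}

Fix $E\in\Gamma$. Since $u$ and the coefficients are real-analytic, $E$ has a simply connected symmetric neighborhood $W$ such that $u,A,B,C$ are holomorphic in $W\times W^*$. By the identity theorem, $L_\C u=0$ there and $u(z,S(z))=0$ for $z\in W$.

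Let $P\in W$. The forms $\theta[\Rm]$, $\theta[V_1]$, $\theta[V_2]$ are closed in the simply connected domain $W\times W^*$. Let $F_0,F_1,F_2$ be their respective primitives vanishing at $E$. On $\Gamma_\C$ we have $u=0$, so \eqref{theta} reduces there to
\[
\theta[v]=\tfrac12v\,(u_z\,dz-u_\zeta\,d\zeta).
\]
Now $\Rm=V_1=V_2$ on $\Gamma_\C$, and $\Gamma_\C$, the graph of $S$ over $W$, is connected and contains $E$. Hence $F_0=F_1=F_2$ on $\Gamma_\C$, and in particular at $M$ and at $N$.

By \eqref{riemann} and \eqref{Vj}, the equation $v_\zeta=Av$ holds for $\Rm$ on $\{z=z_0\}$ and for $V_2$ on $\tl_2$. The equation $v_z=Bv$ holds for $\Rm$ on $\{\zeta=\zeta_0\}$ and for $V_1$ on $\tl_1$. So \eqref{prim} shows that
\[
\begin{array}{lll}
F_0+\frac12u\Rm & \text{is constant on }\{z=z_0\}, & \text{which contains $P$ and $M$};\\[3pt]
F_1-\frac12uV_1 & \text{is constant on }\tl_1, & \text{which contains $M$ and $Q$};\\[3pt]
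F_0-\frac12u\Rm & \text{is constant on }\{\zeta=\zeta_0\}, & \text{which contains $P$ and $N$};\\[3pt]
F_2+\frac12uV_2 & \text{is constant on }\tl_2, & \text{which contains $N$ and $Q$}.
\end{array}
\]
Since $u(M)=u(N)=0$ and $\Rm(P)=1$, the two routes from $P$ to $Q$ give
\begin{equation}\label{two}
\begin{aligned}
F_0(P)+\tfrac12u(P)&=F_0(M)=F_1(M)=F_1(Q)-\tfrac12V_1(Q)\,u(Q),\\
F_0(P)-\tfrac12u(P)&=F_0(N)=F_2(N)=F_2(Q)+\tfrac12V_2(Q)\,u(Q).
\end{aligned}
\end{equation}
Subtracting and using \eqref{c0V}, we get
\[
u(P)+c_0(P,\Gamma)\,u(Q)=F_1(Q)-F_2(Q)=\int_E^Q\theta[V].
\]
This is \eqref{formula} for $P\in W$ and paths in $W$.

\subsection{The reflection formula in the large}\label{large}

Assume the hypothesis of (ii). The equation $L^*_\C V=0$ holds near $(E,E)$, and hence on all of $U\times U$. So for each $P$ the form $\theta[V(P;\cdot)]$ is closed in the simply connected plane domain $U$, and
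\[
I(P,Z)=\int_E^Z\theta[V(P;\cdot)]
\]
does not depend on the path. It is real-analytic in $(P,Z)\in U\times U$, as one sees by using a fixed path followed by a short segment. Thus
\[
u(P)+c_0(P,\Gamma)\,u(R(P))-I(P,R(P))
\]
is real-analytic in $U$. It vanishes near $E$ by Section \ref{near}, so it vanishes identically. This proves (ii). It also completes the proof of (i), since in that case Section \ref{kernels} supplies the required extensions for every $E\in\Gamma$.

For (iii), note that if germs $\rho_\lambda$ continue $R$ along an admissible path, then the germs $\rho_\lambda^{-1}$ continue $R^{-1}=R$ along the reflected path. So $\rho\mapsto\rho^{-1}$ is an anti-conformal involution of the surface of germs, and it fixes the initial germ. Its lift fixing the base point $E$ is an anti-conformal involution of $\widehat U$ that equals $R$ near $E$. Hence $\widehat U$ is a simply connected symmetric domain, possibly with many sheets. Let $\widehat U^*$ be the same surface with the local coordinate $\bar z$, and pull back $u$ and the coefficients. The arguments above use $z$ and $\zeta$ only as local coordinates, so they apply to $\widehat U$ without change. This proves the theorem. \qed

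\section{Conclusions and remarks}\label{sec5}

\subsection{Equations with constant coefficients}

The point-to-point laws of \cite[Section 5]{savina} follow from the uniqueness in Lemma \ref{lem}. In the setting of (i), write $\Rm_P$ for the Riemann function with base point $P$. Suppose that $\Rm_P=\kappa\Rm_Q$ on $\Gamma$, and hence on $\Gamma_\C$, for a constant $\kappa$. Since $\tl_1$ and $\tl_2$ are the characteristics through $Q$, the function $\kappa\Rm_Q$ solves both problems \eqref{Vj}. Then $V=0$ and $c_0=\kappa$.

For constant coefficients,
\[
\Rm_P=e^{A(\zeta-\zeta_0)+B(z-z_0)}\sum_{n=0}^\infty\frac{\bigl[(AB-C)(z-z_0)(\zeta-\zeta_0)\bigr]^n}{(n!)^2}.
\]
On $\Gamma$ the sum is the same for $P$ and for $Q$ if $AB=C$, that is, if $a^2+b^2=4c$. It is also the same if $\Gamma$ is a line, because the points of the line are equidistant from $P$ and $Q$. In both cases, with $P=(x_0,y_0)$ and $Q=(x_1,y_1)$,
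\[
u(P)=-e^{[a(x_1-x_0)+b(y_1-y_0)]/2}\,u(Q).
\]

\subsection{A final remark}

The solution need not be known in advance on all of $U$. In the setting of (i), let $u$ be a solution, vanishing on $\Gamma$, only in a simply connected subdomain $G$ that contains $E$. Then the function $I$ of Section \ref{large} is real-analytic on $U\times G$. The right-hand side of \eqref{formula} is therefore real-analytic for $P\in R(G)$, and it equals $u$ near $E$. So the formula continues the germ of $u$ at $E$, as a solution of \eqref{L}, to the whole mirror image $R(G)$.

\begin{thebibliography}{99}

\bibitem{as}
M.~Aldawsari and T.~Savina, \emph{On a Dirichlet to Neumann and Robin to Neumann operators suitable for reflecting harmonic functions subject to a nonhomogeneous condition on an arc}, arXiv:1901.00981.

\bibitem{ek}
P.~Ebenfelt and D.~Khavinson, \emph{On point to point reflection of harmonic functions across real-analytic hypersurfaces in $\mathbb{R}^n$}, J. Anal. Math. \textbf{68} (1996), 145--182.

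\bibitem{G}
P.R.~Garabedian, \emph{Partial differential equations with more than two independent variables in the complex domain}, J. Math. Mech. \textbf{9} (1960), 241--271.

\bibitem{Gar}
P.R.~Garabedian, \emph{Partial differential equations}, Wiley, 1964.

\bibitem{laguna}
D.~Khavinson, \emph{Holomorphic partial differential equations and classical potential theory}, Universidad de La Laguna, 1996.

\bibitem{ks}
D.~Khavinson and H.S.~Shapiro, \emph{Remarks on the reflection principle for harmonic functions}, J. Anal. Math. \textbf{54} (1990), 60--76.

\bibitem{lewy}
H.~Lewy, \emph{On the reflection laws of second order differential equations in two independent variables}, Bull. Amer. Math. Soc. \textbf{65} (1959), 37--58.

\bibitem{split}
T.V.~Savina, \emph{On splitting up singularities of fundamental solutions to elliptic equations in $\mathbb{C}^2$}, Cent. Eur. J. Math. \textbf{5} (2007), 733--740.

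\bibitem{savina}
T.~Savina, \emph{On non-local reflection for elliptic equations of the second order in $\mathbb{R}^2$ (the Dirichlet condition)}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2443--2460; arXiv:1009.1262.

\bibitem{growth}
T.~Savina, \emph{From reflections to elliptic growth}, arXiv:1807.09903.

\bibitem{sss}
T.V.~Savina, B.Yu.~Sternin and V.E.~Shatalov, \emph{On a reflection formula for the Helmholtz equation}, J. Comm. Techn. Electronics \textbf{38} (1993), no.~7, 132--143.

\bibitem{study}
E.~Study, \emph{Einige elementare Bemerkungen \"uber den Prozess der analytischen Fortsetzung}, Math. Ann. \textbf{63} (1907), 239--245.

\bibitem{vekua}
I.N.~Vekua, \emph{New methods for solving elliptic equations}, North-Holland, 1967.

\end{thebibliography}
\end{document}
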